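\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\EAR}{\mathrm{EAR}}
\newcommand{\hv}{\bar v}

\title{Anonymous Pricing Beyond Linear Utility:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FHL-19} extended the $e$-approximation of anonymous pricing from regular linear agents to agents with public budgets, independent private budgets, or capacitated utility. We give a short proof of their reduction and of all their approximation bounds. Both budget models follow from one inequality, which bounds a mechanism's probability of sale by the demand at its average price. Capacitated utility follows from one incentive constraint. The argument also improves the private-budget bounds: from $3e$ to $e^2/(e-1)$ for budgets with monotone hazard rate, and from $\sqrt{2(\kappa+1)(\kappa+2)}\,e$ to $\kappa e$ for budgets that reach their mean with probability $1/\kappa$. The linear dependence on $\kappa$ is necessary.
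\end{abstract}

\section{Introduction}

A theme of Bayesian mechanism design is that simple mechanisms earn a constant fraction of the optimal revenue \citep{HR-09}. For a single item, the simplest one offers every agent the same price. When agents have linear utility and independent regular values, \citet{AHNPY-19} show that this loses at most a factor $\rho\approx e$, even against the ex ante relaxation.

\citet{FHL-19}, henceforth FHL, carry this guarantee over to non-linear utility. They reduce it to a comparison of two revenue curves for a single agent, and make that comparison separately in each model. For public budgets they relax the budget constraint with a Lagrange multiplier and iron the resulting curve. For private budgets they split the optimal mechanism in two and bound the parts by cases. They also need a random-price argument and a second-derivative computation. For capacitated utility they import the theory of two-priced mechanisms from \citet{FHH-13}. We ask:
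\begin{quote}
\textsl{Can these bounds be read directly from the incentive constraints, without describing any optimal mechanism?}
\end{quote}

\paragraph{Main Results.}
They can. The main result of FHL consists of their reduction (their Section~3) and the four bounds it yields (their Table~1). We prove the reduction as Corollary~\ref{cor:framework}. We prove the four bounds under the same assumptions and against the same benchmark; see Table~\ref{tab}.

\emph{Public budgets:} If a mechanism sells with probability $q$ and earns $pq$, then posting the per-unit price $p$ sells with probability at least $q$. The proof looks at the allocation of the highest type and bounds it once from each side (Lemma~\ref{lem:key}).

\emph{Private budgets:} Averaging a mechanism over the budget preserves its revenue and its probability of sale. The average satisfies the constraints of a public budget equal to the mean, so the same lemma applies (Theorem~\ref{thm:private}).

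\emph{Risk aversion:} The constraint against slightly underreporting one's value shows that a capacitated agent keeps almost the utility of a linear agent. The shortfall integrates to a logarithm (Theorem~\ref{thm:risk}).

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & public budget & \multicolumn{2}{c|}{independent private budget} & capacitated\\
\cline{3-4}
 & & MHR & $\Prb[w\ge \E w]\ge 1/\kappa$ & $C_i\ge \hv_i/\eta$\\
\hline
FHL & $\rho$ & $3\rho$ & $\sqrt{2(\kappa+1)(\kappa+2)}\,\rho$ & $(2+\ln\eta)\rho$\\
here & $\rho$ & $\frac{e}{e-1}\rho$ & $\kappa\rho$ & $(2+\ln\eta)\rho$\\[2pt]
\hline
\end{tabular}
\caption{Ratio of the ex ante relaxation to anonymous pricing. Values are regular throughout, and $\rho\approx e$ is the worst-case ratio for linear agents.}
\label{tab}
\end{table}

We use no lemma of FHL or of \citet{FHH-13}. We cite two facts, both about linear agents: Myerson's payment identity and, as FHL do, the value of $\rho$. The second enters only to turn $\rho$ into a number. Appendix~\ref{apx:rho} proves $\rho<3.62$ from scratch, which already gives both private-budget bounds of FHL.

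\paragraph{Related Work.}
The plan of treating an ex ante revenue curve as the curve of a fictitious linear agent is due to FHL, following \citet{AFHH-13}. Our Section~\ref{sec:reduction} merges their arguments into one statement. Their later manuscript \citep{FHL-20} retains the Lagrangian proof for public budgets. It also gives constant bounds for general independent budgets and general risk aversion, aimed at mechanisms that discriminate among agents; we do not treat those. For linear agents, \citet{JLQTX-19} determine the ratio between anonymous pricing and the optimal auction. \citet{JS-26} extend the bound of $e$ to value maximizers by matching them with regular linear agents.

Optimal auctions with public budgets were studied by \citet{LR-96}. The idea of replacing a private budget by its mean is due to \citet{CGMW-18}, for a single additive buyer with a monotone hazard rate (MHR) budget. FHL also compare with the mean budget in one of their cases. What we add is that the replacement loses nothing and respects the ex ante constraint, together with the direct proof of Lemma~\ref{lem:key}. Inequality~\eqref{eq:ic} below is the incentive constraint that \citet{FHH-13} use for two-priced mechanisms; we derive it directly for all pointwise individually rational mechanisms. The comparison of an MHR distribution with an exponential one is classical \citep[cf.][]{BM-65}.

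\section{Preliminaries}

One item is for sale to $n$ agents with independent types. We drop the index $i$ when discussing one agent.

\paragraph{Values.}
An agent has a value $v\in[0,\hv]$. Write
\[
S(p)=\Prb[v\ge p],\qquad V(q)=\max\{p: S(p)\ge q\},\qquad L(q)=qV(q),\qquad L(0)=0.
\]
For $q\in(0,1]$ we have $p\le V(q)$ if and only if $q\le S(p)$. The value is \emph{regular} if $L$ is concave, and then $L$ is continuous on $[0,1]$.

\paragraph{Utility functions.}
An outcome is a lottery over allocations $x\in\{0,1\}$ and payments $\pi\ge0$, and agents maximize expected utility. Mechanisms are incentive compatible (IC) and interim individually rational (IR).
\begin{enumerate}
\item \textbf{Linear:} the utility is $vx-\pi$.
\item \textbf{Budgeted:} the utility is $vx-\pi$ if $\pi\le w$, and $-\infty$ otherwise. The budget $w$ is either public, or private, bounded and independent of $v$.
\item \textbf{Capacitated:} the utility is $\min\{vx-\pi,C\}$ for a public capacity $C>0$. As in FHL, mechanisms for this model are pointwise IR: a loser pays nothing and a winner pays at most her report. We also allow a winner's payment to be negative, as two-priced mechanisms do.
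\end{enumerate}

\paragraph{Revenue curves.}
The \emph{ex ante revenue curve} $R(q)$ is the supremum revenue of single-agent mechanisms that sell with probability $q$. It is nonnegative, and it is concave because mechanisms can be mixed.

At a \emph{per-unit price} $p>0$, the agent may buy any winning probability $z\in[0,1]$ for $pz$, breaking ties toward buying. Her expected purchase is her \emph{demand} $D(p)$. A budgeted agent has
\[
D(p)=S(p)\,\E[\min\{1,w/p\}].
\]
A capacitated agent gets utility at most $z\min\{v-p,C\}$ from buying $z$, with equality at $z\in\{0,1\}$. Hence she has $D(p)=S(p)$, like a linear agent.

The \emph{price-posting revenue curve} is $P(q)=q\cdot\sup\{p>0:D(p)\ge q\}$, with $\sup\emptyset=0$. Demand is nonincreasing and left-continuous, so $P(q)\ge pq$ if and only if $D(p)\ge q$.

\paragraph{Mechanisms of interest.}
For curves $T_i:[0,1]\to\mathbb R_+$, let $Q(p,T_i)=\sup\{q:T_i(q)\ge pq\}$, so that $Q(p,P_i)=D_i(p)$. Define
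\[
\EAR(T)=\sup_{\sum_i q_i\le1}\sum_i T_i(q_i),\qquad
\AP(T)=\sup_{p>0}\;p\Big(1-\prod_i\big(1-Q(p,T_i)\big)\Big).
\]
Then $\EAR(R)$ is the revenue of the \emph{ex ante relaxation}, which bounds that of every auction. Likewise $\AP(P)$ is the revenue of the best \emph{anonymous pricing}, which offers one per-unit price to the agents in turn until the item is sold. The \emph{approximation ratio} is $\EAR(R)/\AP(P)$.

\paragraph{Linear agents.}
Let $\rho$ be the worst approximation ratio for regular linear agents. A nonnegative concave curve $T_i$ agrees on $(0,1)$ with the curve $L$ of such an agent, and its endpoint values affect neither $\EAR$ nor $\AP$. Hence
\begin{equation}\label{eq:rho}
\EAR(T)\le\rho\,\AP(T)\qquad\text{for all nonnegative concave }T_1,\dots,T_n.
\end{equation}
\citet{AHNPY-19} determine $\rho$, which evaluates numerically to $e\approx2.718$.

Let $x(v)$ and $\pi(v)$ be the expected allocation and payment in an IC and IR mechanism for a linear agent. By the payment identity of \citet{Mye-81}, $x$ is nondecreasing and
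\begin{equation}\label{eq:myerson}
\pi(v)=v\,x(v)-\int_0^v x(t)\,dt+\pi(0),\qquad \pi(0)\le0.
\end{equation}
We also need the usual marginal revenue bound, which does not require monotonicity.

\begin{lemma}[\citealp{Mye-81,BR-89}]\label{lem:linear}
If the value is regular, then every measurable $y:[0,\hv]\to[0,1]$ satisfies
\[
\E\Big[v\,y(v)-\int_0^v y(t)\,dt\Big]\le L\big(\E[y(v)]\big).
\]
\end{lemma}
\begin{proof}
Write $v=V(u)$ with $u$ uniform on $(0,1)$, and let $q=\E[y(v)]$. The function $V=L/u$ is nonincreasing and locally Lipschitz, so $\int_0^{V(u)}y\ge-\int_u^1V'(s)\,y(V(s))\,ds$. Exchange the order of integration and use $L'=V+uV'$. The left side is then at most $\int_0^1L'(u)\,y(V(u))\,du$. Since $L'$ is nonincreasing, this is at most $\int_0^qL'=L(q)$.
\end{proof}

\section{A Reduction to Linear Agents}\label{sec:reduction}

We compare each agent with a regular linear agent whose curve is $T_i$. The linear agent must supply enough revenue without having too much demand.

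\begin{theorem}\label{thm:reduction}
Let $a,b\ge1$ and let $T_1,\dots,T_n$ be nonnegative curves. Suppose that, for every $i$,
\begin{enumerate}
\item[(i)] $R_i(q)\le a\sup_{q'\le q}T_i(q')$ for all $q$, and
\item[(ii)] $Q(p,T_i)\le b\,D_i(p)$ for all $p>b\,\AP(P)$.
\end{enumerate}
Then $\EAR(R)\le a\,\EAR(T)$ and $\AP(T)\le b\,\AP(P)$. If the $T_i$ are concave, the approximation ratio is at most $ab\rho$.
\end{theorem}
\begin{proof}
Lowering the $q_i$ preserves $\sum_iq_i\le1$, so (i) gives the first inequality. For the second, a price $p\le b\,\AP(P)$ earns at most $p$ on the curves $T_i$. For a larger price, put $Q_i=Q(p,T_i)$. By (ii),
\[
1-\prod_i\big(1-D_i(p)\big)\ \ge\ 1-\prod_i(1-Q_i/b)\ \ge\ \frac1b\Big(1-\prod_i(1-Q_i)\Big).
\]
For the last step, take independent events of probabilities $Q_i$ and keep each with probability $1/b$. If any occurs, the first that does is kept with probability $1/b$. The final claim follows from~\eqref{eq:rho}.
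\end{proof}

Our applications use Theorem~\ref{thm:reduction} directly. We first note that it contains the reduction of FHL.

\begin{definition}[FHL]
An agent is \emph{$(\alpha,\beta)$-close for price posting} if $R\le\alpha P$ on $[0,1/\beta]$. She is \emph{$\zeta$-close for ex ante optimization} if each $q$ has a $q'\le q$ with $R(q)\le\zeta P(q')$. Here $\alpha,\beta,\zeta\ge1$.
\end{definition}

\begin{corollary}[FHL]\label{cor:framework}
\leavevmode
\begin{enumerate}
\item[(a)] If all agents are $\zeta$-close, then $\EAR(R)\le\zeta\,\EAR(P)$. If also the $P_i$ are concave, the approximation ratio is at most $\zeta\rho$.
\item[(b)] If all agents are $(\alpha,\beta)$-close, then $\AP(R)\le c\,\AP(P)$ and the approximation ratio is at most $c\rho$, for $c=\alpha\beta$. If also $\sup R_i\le\nu\sup P_i$ for all $i$, the same holds for $c=\max\{\alpha,\sqrt{\alpha\beta\nu}\}$.
\end{enumerate}
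\end{corollary}
\begin{proof}
For (a), take $T=P$, $a=\zeta$ and $b=1$.

For (b), take $T=R/\alpha$ and $a=\alpha$, so that $\AP(R)=\alpha\,\AP(T)$. If $T_i(q)\ge pq$, then $q'=\min\{q,1/\beta\}$ has $P_i(q')\ge T_i(q')\ge pq'$ by closeness and concavity. Thus $D_i(p)\ge\min\{Q(p,T_i),1/\beta\}$, and (ii) holds with $b=\beta$. Under the extra assumption take $b=\max\{1,\sqrt{\beta\nu/\alpha}\}$. Since $\sup P_i\le\AP(P)$, a price $p>b\,\AP(P)$ has $Q(p,T_i)\le\sup T_i/p\le\nu/(\alpha b)\le b/\beta$. So (ii) holds again.
\end{proof}

\section{Public Budgets}

\begin{theorem}\label{thm:public}
An agent with a public budget and a regular value has $Q(p,R)\le D(p)$ for all $p>0$. In particular, she is $(1,1)$-close for price posting.
\end{theorem}

Theorem~\ref{thm:reduction} with $T=R$ and $a=b=1$ then gives the first column of Table~\ref{tab}.

\begin{corollary}
For agents with public budgets and regular values, the approximation ratio is at most $\rho$.
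\end{corollary}

The following lemma is the core of both budget models.

\begin{lemma}\label{lem:key}
Let $(x,\pi)$ be IC and IR for a linear agent with a regular value, and suppose $\pi(\hv)\le w$. Let $q=\E[x(v)]$. If $\E[\pi(v)]\ge pq$ for some $p>0$, then
\[
q\le S(p)\min\{1,w/p\}.
\]
\end{lemma}
\begin{proof}
Assume $q>0$, and let $X=x(\hv)\in(0,1]$ be the largest allocation. We show that $q\le X\,S(p)$ and that $X\le w/p$.

Apply \eqref{eq:myerson} and Lemma~\ref{lem:linear} to $y=x/X$. This gives $pq/X\le L(q/X)$, that is, $p\le V(q/X)$. Hence $q/X\le S(p)$, and in particular $S(p)>0$.

A type $v<p$ has $\pi(v)\le p\,x(v)$ by IR. A type $v\ge p$ does not gain by reporting $\hv$, so
\[
\pi(v)\ \le\ \pi(\hv)-v\big(X-x(v)\big)\ \le\ w-pX+p\,x(v).
\]
Therefore $0\le\E[\pi(v)-p\,x(v)]\le S(p)\,(w-pX)$, and $X\le w/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:public}]
By IR, no outcome charges more than the budget $w$. Every report is thus affordable, and the mechanism is IC and IR for a linear agent. If $R(q)\ge pq$, then for each $p'\in(0,p)$ some mechanism sells with probability $q$ and earns at least $p'q$. Apply Lemma~\ref{lem:key} and let $p'\uparrow p$. We get $q\le S(p)\min\{1,w/p\}=D(p)$. Taking $p=R(q)/q$ shows that $P(q)\ge R(q)$.
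\end{proof}

\section{Independent Private Budgets}

The budget distribution matters only through the number
\[
\gamma=\frac{w^*}{\E[\min\{w,w^*\}]},\qquad\text{where } w^*=\E[w].
\]
We assume $w^*>0$, since otherwise the agent yields no revenue.

\begin{theorem}\label{thm:private}
An agent with a regular value and an independent private budget has $Q(p,R)\le\gamma\,D(p)$ for all $p>0$. In particular, she is $\gamma$-close for ex ante optimization.
\end{theorem}

\begin{corollary}\label{cor:private}
For agents with regular values and independent private budgets, the approximation ratio is at most $\rho\max_i\gamma_i$. It is at most $\kappa\rho$ if $\Prb[w_i\ge w_i^*]\ge1/\kappa$ for all $i$. It is at most $\frac{e}{e-1}\rho$ if all budgets are MHR.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Fix a mechanism. Types with the same budget $w$ can afford each other's outcomes. So for each $w$, the rule $(x(\cdot,w),\pi(\cdot,w))$ is IC and IR for a linear agent, and $\pi(\hv,w)\le w$. These constraints are linear, so they survive averaging over $w$. The averaged rule has $\pi(\hv)\le w^*$. By independence, it has the same revenue and probability of sale as the mechanism. As in Theorem~\ref{thm:public}, Lemma~\ref{lem:key} gives
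\[
Q(p,R)\le S(p)\min\{1,w^*/p\}.
\]
Taking expectations in $\min\{w,p\}\ge\min\{1,p/w^*\}\min\{w,w^*\}$ gives
\begin{equation}\label{eq:gamma}
\E[\min\{w,p\}]\ge\min\{w^*,p\}/\gamma .
\end{equation}
Hence $Q(p,R)\le\gamma D(p)$. Taking $p=R(q)/q$ shows that $P(q/\gamma)\ge R(q)/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:private}]
Apply Theorem~\ref{thm:reduction} with $T=R$, $a=1$ and $b=\max_i\gamma_i$. It remains to bound $\gamma$. If $\Prb[w\ge w^*]\ge1/\kappa$, then $\E[\min\{w,w^*\}]\ge w^*/\kappa$, so $\gamma\le\kappa$.

If the budget is MHR, then $-\frac1t\ln\Prb[w>t]$ is nondecreasing, being the average hazard rate on $[0,t]$. So either $\Prb[w>t]\ge e^{-t/w^*}$ for all $t\le w^*$, or $\Prb[w>t]\le e^{-t/w^*}$ for all $t\ge w^*$. Both sides integrate to $w^*$ over $[0,\infty)$. In either case, then,
\[
\E[\min\{w,w^*\}]=\int_0^{w^*}\Prb[w>t]\,dt\ \ge\ \int_0^{w^*}e^{-t/w^*}dt=(1-1/e)\,w^*.\qedhere
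\]
\end{proof}

FHL give a lower bound of order $\ln\kappa$. The next example shows that the worst case lies between $\kappa$ and $\kappa\rho$.

\begin{example}[the dependence on $\kappa$ is linear]
Agent $i\in\{1,\dots,n\}$ has the deterministic value $2^i$. Her budget is $2^i$ with probability $(1-1/\kappa)2^{-i}$, is $1$ with probability $1/\kappa$, and is $0$ otherwise. Its mean is $1$. The per-unit price $2^i$ earns $1$ from her and sells with probability $2^{-i}$, so $\EAR(R)\ge n$. An anonymous price $p$ earns at most $\sum_{i:\,2^i\ge p}(1/\kappa+p2^{-i})\le n/\kappa+2$. The ratio of these two bounds tends to $\kappa$ as $n\to\infty$.
\end{example}

\section{Risk Aversion}

Recall that a capacitated agent has $D=S$, and hence $P=L$.

\begin{theorem}\label{thm:risk}
Let $\eta\ge1$. An agent with a regular value and capacity $C\ge\hv/\eta$ is $(2+\ln\eta)$-close for ex ante optimization.
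\end{theorem}

Theorem~\ref{thm:reduction} with $T=L$, $a=2+\ln\eta$ and $b=1$ then gives the last column of Table~\ref{tab}.

\begin{corollary}
For capacitated agents with regular values and $C_i\ge\hv_i/\eta$, the approximation ratio is at most $(2+\ln\eta)\rho$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
Fix a mechanism that sells with probability $q$. We may assume $q>0$, since losers pay nothing. Let $x(v)$, $\pi(v)$ and $U(v)$ be the expected allocation, payment and utility of type $v$. Then $\pi(v)\le v\,x(v)-U(v)$, so we need a lower bound on $U$.

Let $d\in[0,C]$. If a winning outcome gives type $t$ the utility $z\in[0,C]$, it gives type $t+d$ the utility $\min\{z+d,C\}\ge z+d(1-z/C)$. By IC,
\begin{equation}\label{eq:ic}
U(t+d)\ \ge\ U(t)+d\,\big(x(t)-U(t)/C\big).
\end{equation}
Since $0\le U\le Cx$, the function $e^{t/C}U(t)$ is nonnegative and nondecreasing. By~\eqref{eq:ic}, its derivative is at least $e^{t/C}x(t)$ almost everywhere. So for $0\le\lambda\le v$,
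\begin{equation}\label{eq:U}
U(v)\ \ge\ \int_\lambda^v e^{-(v-t)/C}x(t)\,dt\ \ge\ \int_\lambda^v x(t)\,dt-\int_0^{v-\lambda}\min\{1,s/C\}\,ds .
\end{equation}

The function $M(u)=\max_{u'\le u}L(u')$ is concave and nondecreasing, with $M(0)=0$. Let $m+\lambda u$ be a supporting line to $M$ at $q$ with $m,\lambda\ge0$. Then $L(u)\le m+\lambda u$ for all $u$. Taking $u=S(\lambda+s)$ gives $s\,S(\lambda+s)\le m$.

Let $y(v)=x(v)$ for $v\ge\lambda$ and $y(v)=0$ otherwise, and let $q'=\E[y(v)]$. Types below $\lambda$ pay at most $\lambda(q-q')$ in total. For the other types, use~\eqref{eq:U} and Lemma~\ref{lem:linear}:
\begin{align*}
\E[\pi(v)]&\le\lambda(q-q')+L(q')+\int_0^{\hv}\min\{1,s/C\}\,S(\lambda+s)\,ds\\
&\le\lambda q+m+m\int_0^{\hv}\min\{1/s,\,\eta/\hv\}\,ds\\
&=\lambda q+(2+\ln\eta)\,m\ \le\ (2+\ln\eta)\,M(q).\qedhere
\end{align*}
\end{proof}

\section{Conclusions}

The guarantees of FHL follow from constraints that every feasible mechanism satisfies, with no description of the optimal one. Theorem~\ref{thm:reduction} chooses a curve for each agent separately, so it also covers markets that mix the models, with ratio $(2+\ln\eta)\rho\max_i\gamma_i$. We leave open the exact worst case for private budgets, which lies between $\kappa$ and $\kappa\rho$.

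\appendix
\section*{Appendix}

Neither appendix is used in the proofs above.

\section{An Elementary Bound for Linear Agents}\label{apx:rho}

The following is a crude form of the triangular-curve argument of \citet{AHNPY-19}.

\begin{lemma}
Let $\varphi=(1+\sqrt5)/2$. Then $\rho\le2+\varphi<3.62$.
\end{lemma}
\begin{proof}
Take nonnegative concave curves, scaled so that $\AP(T)=1$, and positive $q_i$ with $\sum_iq_i\le1$. Each $r_i=T_i(q_i)$ is at most $1$, because the price $r_i/q_i$ earns at least $r_i$. Agents with $r_i\le\varphi q_i$ contribute at most $\varphi$ to $\sum_ir_i$.

For any other agent, let $u=r_i/(\varphi+r_i)$. If $u\le q_i$, then $Q(\varphi,T_i)\ge q_i\ge u$. If $u>q_i$, concavity gives $T_i(u)\ge r_i(1-u)=\varphi u$, and again $Q(\varphi,T_i)\ge u$. Since $r_i\le1$,
\[
1-Q(\varphi,T_i)\le(1+r_i/\varphi)^{-1}\le(1+1/\varphi)^{-r_i}=\varphi^{-r_i}.
\]
The price $\varphi$ earns at most $1$, so $\prod_i(1-Q(\varphi,T_i))\ge1-1/\varphi=\varphi^{-2}$. These agents therefore contribute at most $2$.
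\end{proof}

With this bound, Corollary~\ref{cor:private} gives the ratios $3.62\,\kappa<\sqrt{2(\kappa+1)(\kappa+2)}\,e$ and $3.62\,\frac{e}{e-1}<3e$.

\section{Closeness for Price Posting with Private Budgets}

FHL reach their table through four closeness statements. Theorems~\ref{thm:public}, \ref{thm:private} and~\ref{thm:risk} imply three of them. For completeness we prove the fourth, their Theorem~5.4, by a condensed form of their case analysis.

\begin{theorem}[FHL]
An agent with a regular value and an independent budget satisfying $\Prb[w\ge w^*]\ge1/\kappa$ is $(\kappa+2,\kappa+1)$-close for price posting.
\end{theorem}
\begin{proof}
Fix a mechanism that sells with probability $q\in(0,\frac1{\kappa+1}]$, and a price $p>P(q)/q$. Let $s=S(p)$ and $\mu=\E[\min\{w,p\}]$, so that $s\mu=pD(p)<pq$. It suffices to bound the revenue by $(\kappa+2)pq$. If $s=0$, IR bounds it by $pq$, so assume $s>0$.

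Fix a budget $w$, with rule $(x,\pi)$. Let $\Delta(v)=\max\{\pi(v)-\pi(p),0\}$. By IR and monotonicity, $\pi(v)\le p\,x(v)+\Delta(v)$. So the revenue is at most $pq+\E_{v,w}[\Delta]$. Since $\Delta\le w$ and $\Delta$ vanishes below $p$, we have $\E_v[\Delta]\le sw$.

Suppose $s>\kappa/(\kappa+1)$. Then $\mu<pq/s<p/\kappa$, and \eqref{eq:gamma} with $\gamma\le\kappa$ forces $w^*\le\kappa\mu$. Hence $\E_{v,w}[\Delta]\le sw^*\le\kappa pq$.

Suppose $s\le\kappa/(\kappa+1)$. Then $V(s)=p$ by continuity of $V$. By~\eqref{eq:myerson}, $\Delta(v)=v\,y(v)-\int_0^vy$ for $y=\max\{x-x(p),0\}$, and $\E[y(v)]\le s$. Lemma~\ref{lem:linear} and concavity give
\[
\E_v[\Delta]\le\max_{u\le s}L(u)\le\frac{L(s)}{1-s}\le(\kappa+1)sp.
\]
Thus $\E_v[\Delta]\le(\kappa+1)\,s\min\{w,p\}$, and $\E_{v,w}[\Delta]\le(\kappa+1)s\mu\le(\kappa+1)pq$.
\end{proof}

\end{document}
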